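\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\sou}{\mathfrak s}
\newcommand{\tgt}{\mathfrak e}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Bb}{{\mathbb B}}
\newcommand{\Sb}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fde}{\rightharpoonup}
\newcommand{\fiz}{\leftharpoonup}
\newcommand{\tri}{\triangleleft}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cay}{\operatorname{Cay}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
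\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[The classification of braided quivers]{Racks, higher-rank graphs and the classification of braided quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A braided quiver is an invertible solution of the braid equation in the
category of quivers. Andruskiewitsch classified the non-degenerate ones in
terms of representations attached to braided groupoids. We show that a
connected non-degenerate braided quiver amounts to a rack and a conjugacy
class of subgroups acting freely on its Cayley quiver. We then remove the
hypothesis of non-degeneracy. Strongly connected braided quivers such that, for
a single $n$, all braid orbits of paths of length $n$ have fewer than $n!$
elements are classified in terms of higher-rank graphs over finite racks.
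All finite strongly connected braided quivers are included. The threshold
$n!$ is optimal, and strong connectedness cannot be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

Non-degenerate set-theoretical solutions of the Yang-Baxter equation were
described in the language of groups by Etingof-Schedler-Soloviev
\cite{ess, s} and Lu-Yan-Zhu \cite{lyz}; see also \cite{ba}.
Andruskiewitsch carried this theory over to quivers. His main result
\cite[Th. 3.10]{A} matches non-degenerate braided quivers with
\emph{structural pairs}. Such a pair consists of a braided groupoid $\mathcal G$
and a representation of $(\mathcal G, \mathcal G\bowtie\mathcal G)$, subject
to conditions of generation and faithfulness.

\bigbreak
This leaves two questions. First, a braided groupoid is itself a solution,
and one would like parameters that do not presuppose one. Braided groupoids
have since been expressed through double cosets \cite{mm}, quiver skew braces
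\cite{stz, f2} and dynamical skew braces \cite{f1}, and the structure groupoid
of a non-degenerate symmetry is known to be Garside \cite{fs}. Second, one would
like to dispense with non-degeneracy. For sets, the derived self-distributive
structure survives under one-sided non-degeneracy \cite{lv}. Yang observed
that single-vertex higher-rank graphs give involutive solutions \cite{y};
these are usually degenerate. Unitary involutive $R$-matrices are classified in
\cite{lpw}, up to equivalence of the associated representations. We know of
no classification of degenerate braided quivers up to isomorphism.

\bigbreak
Both questions are addressed here. Let $X$ be a rack, with enveloping group
$G_X$. The Cayley quiver of $G_X$ is braided, and $G_X\rtimes\Aut X$ acts on
it. Theorem \ref{uniform} says that the connected non-degenerate braided
quivers are exactly its quotients by subgroups $H$ acting freely on the
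vertices, and that $X$ and the conjugacy class of $H$ are complete invariants.

\bigbreak
Our main result, Theorem \ref{main}, assumes neither non-degeneracy nor
finiteness. Let $m_n$ be the supremum of the sizes of the orbits of the braid
group on the paths of length $n$. The theorem classifies the strongly
connected braided quivers such that
\[ m_n<n! \quad\text{for at least one } n. \]
This inequality is automatic for finite quivers, and more generally for
quivers of bounded out-degree. The parameters are \emph{structural triples}:
a finite rack $X$, a category with unique factorization over the monoid of
$X$, and an equivalence relation acting on its generators. For symmetries,
the categories that occur are the higher-rank graphs of Kumjian and Pask
\cite{kp}, so that we obtain a converse to Yang's observation. It also follows
that, in any strongly connected braided quiver, either $m_n\ge n!$ for all $n$
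or $m_n^{1/n}$ converges to an integer.

\bigbreak
Section 1 fixes the notation and introduces frames, our main tool. The
non-degenerate case is settled in Section 2. In Section 3 we attach a rack to a
possibly degenerate solution, and in Section 4 we prove the classification.
Section 5 shows that it fails when $m_n=n!$ for all $n$, and also for finite
quivers that are merely connected.

\bigbreak
Two comments are in order. Some ideas are borrowed. The map $J$ below and the
derived rack of a non-degenerate solution come from \cite{ess, lyz, s, lv} and
\cite[\S 3.4]{A}. For one vertex, Theorem \ref{uniform} is a form of the bijective
cocycle theorems of \cite{ess, s} and of the $I$-structures of \cite{gv}. The
transport of the structure of one vertex to the others appears, for braided
groupoids, in \cite{f1}. Words of minimal rank are a standard device in the
theory of automata.

\bigbreak
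Also, Theorem \ref{main} takes the categories with unique factorization as its
building blocks. They include all strongly connected higher-rank graphs, and
we do not attempt to list them.

\section{Quivers, racks and frames}

\subsection{Braided quivers}

Every quiver $\sou,\tgt:\Ac\rightrightarrows\Pc$ is assumed to have at least
one arrow. Paths are written from left to right. Let $\Ac^n$ be the set of paths
of length $n$, and $\Ac^n_P$ the subset of those with source $P$. The set
$\Ac_P=\Ac^1_P$ is the \emph{star} of $P$. A quiver is \emph{connected} if its
underlying graph is, and \emph{strongly connected} if there is a path from
any vertex to any other.

\bigbreak
As in \cite{A}, a \emph{braided quiver} is a quiver with a bijection
$\sigma:\Ac^2\to\Ac^2$, $\sigma(ab)=(a\fde b)(a\fiz b)$, that preserves source
and end and satisfies $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ on
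$\Ac^3$. Here $\sigma_i$ is $\sigma$ applied in places $i,i+1$. It is a
\emph{symmetry} if $\sigma^2=\id$. It is \emph{non-degenerate} if all the maps
\[
a\fde\underline{\;\;}:\Ac_{\tgt(a)}\to\Ac_{\sou(a)},\qquad
\underline{\;\;}\fiz b:\tgt^{-1}(\sou(b))\to\tgt^{-1}(\tgt(b))
\]
are bijective. Reversing the arrows and reading the paths backwards gives the
\emph{opposite} braided quiver, in which $\fde$ and $\fiz$ exchange their roles.

The braid group $\Bb_n$ acts on $\Ac^n$. We write $\Oc(u)$ for the orbit of
$u$, and set
\[ m_n=\sup\{|\Oc(u)|: u\in\Ac^n\}\in\mathbb N\cup\{\infty\}. \]

Unlike \cite{A}, we allow morphisms to move the vertices. A morphism of braided
quivers $\pi:\Bc\to\Ac$ is a \emph{fibration} if it is surjective on vertices
and each $\Bc_p\to\Ac_{\pi(p)}$ is bijective. Then each
$\Bc_p^n\to\Ac^n_{\pi(p)}$ is an isomorphism of $\Bb_n$-sets. A
\emph{covering} is a fibration that is also a fibration of the opposite
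quivers; in this case $\Bc$ is non-degenerate if and only if $\Ac$ is. If a
group $H$ acts on $\Bc$ by automorphisms, freely on the vertices, then
$H\backslash\Bc$ is a braided quiver and $\Bc\to H\backslash\Bc$ is a covering.

\subsection{The action of paths}

Let $\sigma^{m,n}=(\sigma_n\cdots\sigma_1)(\sigma_{n+1}\cdots\sigma_2)\cdots
(\sigma_{n+m-1}\cdots\sigma_m)$. For composable $w\in\Ac^m$ and $u\in\Ac^n$,
write
\[ \sigma^{m,n}(wu)=\la_w(u)\,(w\fiz u),\qquad \la_w(u)\in\Ac^n,\quad
w\fiz u\in\Ac^m. \]
Thus $\la_w:\Ac^n_{\tgt(w)}\to\Ac^n_{\sou(w)}$ for every $n$, and $\la_w=\id$ if
$m=0$. By \cite[Lemma 2.7]{A},
\begin{equation}\label{hexagon}
\la_{wz}=\la_w\la_z,\qquad \la_w(uv)=\la_w(u)\,\la_{w\fiz u}(v).
\end{equation}
Define a map to the cartesian power of the star by
\[
J:\Ac^n_P\to(\Ac_P)^{\times n},\qquad
J(a_1\cdots a_n)=\big(a_1,\la_{a_1}(a_2),\dots,\la_{a_1\cdots a_{n-1}}(a_n)\big).
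\]

\begin{lema}\label{basic}
\begin{enumerate}
\item[(a)] The map $\la_w$ is $\Bb_n$-equivariant and depends only on $\Oc(w)$.
\item[(b)] It maps $\Oc(u)$ bijectively onto $\Oc(\la_w u)$.
\item[(c)] $J\la_w=\la_w^{\times n}J$, and $J(uv)=(J(u),J(\la_uv))$.
\end{enumerate}
\end{lema}

\begin{proof}
For $\alpha\in\Bb_m$ and $\beta\in\Bb_n$ we have
$\sigma^{m,n}(\alpha\times\beta)=(\beta\times\alpha)\sigma^{m,n}$ in
$\Bb_{m+n}$. This gives (a), and also $w\fiz\beta u=w\fiz u$. Hence
$\la_w(\beta u)=\la_w(u)$ implies $\sigma^{m,n}(w\,\beta u)=\sigma^{m,n}(wu)$,
and so $\beta u=u$. This proves (b).

If $ua$ is a path and $a$ is an arrow, then by \eqref{hexagon} and (a) the last
coordinate of $J\la_w(ua)$ is
$\la_{\la_w(u)}\la_{w\fiz u}(a)=\la_{wu}(a)=\la_w\la_u(a)$. This gives the first
formula in (c), and the second follows from it.
\end{proof}

Put $I^n(w)=\la_w(\Ac^n_{\tgt(w)})$ and $I(w)=I^1(w)$. Then
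\begin{equation}\label{images}
I^n(wz)=\la_w(I^n(z))\subseteq I^n(w).
\end{equation}
We call $w$ \emph{stable} if $I(wz)=I(w)$ for all paths $z$ from $\tgt(w)$. Observe that
\begin{equation}\label{onto}
J(I^n(w))=I(w)^{\times n}\quad\text{if $w$ is stable.}
\end{equation}
Indeed, the $i$-th coordinate of $J\la_w(a_1\cdots a_n)$ is
$\la_{wa_1\cdots a_{i-1}}(a_i)$, so the $a_i$ can be chosen one after another.

\subsection{Racks}

A \emph{rack} is a non-empty set $X$ with an operation $\tri$ such that
\[ c(x,y)=(y,x\tri y) \]
makes $X$ a braided quiver with one vertex. Equivalently, the maps
$R_y:x\mapsto x\tri y$ are bijective and $R_{x\tri y}=R_yR_xR_y^{-1}$. We have
$c^2=\id$ exactly when $X$ is \emph{trivial}, that is, $x\tri y=x$ for all $x,y$.

Note that $R_{x\tri x}=R_x$, and that $x\tri y=y$ forces $R_x=R_y$. Therefore
\begin{equation}\label{square}
x\tri y=y\iff y=x\tri x.
\end{equation}
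In particular $\iota:x\mapsto x\tri x$ is a bijection of $X$. Since
$\sigma_1(x,y,z)=(y,x\tri y,z)$ and $\sigma_2(x,y,z)=(x,z,y\tri z)$ in $X^3$, we also get
\begin{equation}\label{straight}
\sigma_1(x,y,z)=\sigma_2(x,y,z)\iff y=x \text{ and } z=x\tri x.
\end{equation}

Let $M_X$, respectively $G_X$, be the monoid, respectively the group, with
generators $\bar x$, $x\in X$, and relations
$\bar x\,\bar y=\bar y\,\overline{x\tri y}$. Thus $M_X=\coprod_{n\ge0}X^n/\Bb_n$,
and we regard $X$ as a subset of $M_X$.

\subsection{Frames}

Given a map $\f:\Ac_P\to X$, put $\f_n=\f^{\times n}J:\Ac^n_P\to X^n$.

\begin{definition}
Let $X$ be a rack. An \emph{$X$-frame at $P$} is a map $\f:\Ac_P\to X$ such that
\begin{enumerate}
\item[(F1)] $\f\la_w:\Ac_{\tgt(w)}\to X$ is surjective for every path $w$ from $P$;
\item[(F2)] every $\f_n$ is $\Bb_n$-equivariant;
\item[(F3)] every $\f_n$ is injective on each $\Bb_n$-orbit.
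\end{enumerate}
\end{definition}

As in \eqref{onto}, condition (F1) implies that $\f_n$ is surjective. By Lemma
\ref{basic}, $(\f\la_w)_n=\f_n\la_w$, and $\f\la_w$ is a frame at $\tgt(w)$
whenever $\f$ is a frame at $\sou(w)$.

\begin{lema}\label{derived}
Let $w$ be a stable path such that $X=I(w)$ is non-empty and $J$ is injective on
$I^2(w)$. Then $X$ has a unique rack structure with $J\sigma=cJ$ on $I^2(w)$, and
$\f=\la_w:\Ac_{\tgt(w)}\to X$ satisfies {\rm (F1)} and {\rm (F2)}.
\end{lema}

\begin{proof}
The set $I^2(w)$ is invariant under $\sigma^{\pm1}$, and $J$ maps it bijectively
onto $X\times X$ by \eqref{onto}. So $c=J\sigma J^{-1}$ is a bijection. As
$J(ab)=(a,a\fde b)$, it has the form $c(x,y)=(y,x\tri y)$. Condition (F1) is
the stability of $w$. If $v$ has length $2$, Lemma \ref{basic} (c) gives
\[
\f_n(uvu')=\big(J\la_w(u),\,J\la_{wu}(v),\,J\la_{wuv}(u')\big).
\]
Replace $v$ by $\sigma(v)$. By Lemma \ref{basic} (a), the first and third blocks
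do not change. The second is transformed by $c$, because
$\la_{wu}(v)\in I^2(w)$. Thus $\f_n\sigma_i=c_i\f_n$. Since $\f_3$ is surjective,
$c$ satisfies the braid equation, and (F2) holds.
\end{proof}

\section{Non-degenerate braided quivers}

\subsection{The racks of the stars}

Let $\Ac$ be connected and non-degenerate. Then all the maps $\la_w$ and $J$ are
bijective, and all the stars are non-empty. Lemma \ref{derived}, applied to the paths
of length $0$, makes each star $\Ac_P$ a rack; compare with \cite[\S 3.4]{A}.
By Lemma \ref{basic}, the $\la_w$ are isomorphisms of racks. Their common
isomorphism type is \emph{the rack of $\Ac$}. A morphism between such braided quivers
commutes with $J$, so it induces morphisms of racks on the stars.

\begin{lema}\label{diagonal}
For every vertex $Q$, the map $\delta:\tgt^{-1}(Q)\to\Ac_Q$,
$\delta(a)=\la_a^{-1}(a)$, is bijective.
\end{lema}

\begin{proof}
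For $b\in\Ac_Q$, let $a=\delta'(b)$ be the arrow ending at $Q$ with $a\fiz b=b$.
Then $\sigma(ab)=a'b$ with $a'=\la_a(b)$, and hence $a\tri a'=\la_{a'}(b)$. From
$\la_a\la_b=\la_{a'}\la_b$ we get $\la_a=\la_{a'}$, so
$a\tri\la_a(b)=\la_a(b)$. Applying $\la_a^{-1}$, we find $\delta(a)\tri b=b$.
By \eqref{square}, $\delta\delta'=\iota^{-1}$, which is bijective. The same
argument in the opposite quiver shows that $\delta'\delta$ is bijective.
\end{proof}

\subsection{Quotients of Cayley quivers}

The \emph{Cayley quiver} $\Cay X$ of a rack $X$ has vertex set $G_X$ and an
arrow $(g,x):g\to g\bar x$ for each $g\in G_X$, $x\in X$. It is the $1$-skeleton
of the universal cover of the rack space of \cite{frs}. The formula
\[
\sigma\big((g,x)(g\bar x,y)\big)=(g,y)(g\bar y,x\tri y)
\]
makes it a connected non-degenerate braided quiver with rack $X$. The group
$E_X=G_X\rtimes\Aut X$ acts on it by automorphisms:
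\[ (h,\theta)g=h\theta(g),\qquad (h,\theta)(g,x)=(h\theta(g),\theta(x)). \]

\begin{theorem}\label{uniform}
The assignment $(X,H)\mapsto H\backslash\Cay X$ is a bijection between
\begin{enumerate}
\item[(a)] pairs formed by a rack $X$ and a subgroup $H$ of $E_X$ acting freely
on $G_X$, up to isomorphism of racks and conjugation in $E_X$;
\item[(b)] isomorphism classes of connected non-degenerate braided quivers.
\end{enumerate}
\end{theorem}

\begin{proof}
The assignment is clearly well defined. Let $\Ac$ be as in (b), with rack $X$.
Let $\Omega$ be the set of all isomorphisms of racks $\f:\Ac_P\to X$, $P\in\Pc$.

\begin{step}
The rule $\f\cdot x=\f\la_a$, where $a=\f^{-1}(x)$, defines a right action of
$G_X$ on $\Omega$.
\end{step}

We have $(\f\cdot x)\cdot y=\f\la_u$, where $u=\f_2^{-1}(x,y)$. As
$\la_u=\la_{\sigma(u)}$, this equals $(\f\cdot y)\cdot(x\tri y)$. Next let
$\psi:\Ac_Q\to X$ be in $\Omega$. Then $\f\cdot x=\psi$ if and only if
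$\f=\psi\la_a^{-1}$ for an arrow $a$ ending at $Q$ with $\psi(\delta(a))=x$. By
Lemma \ref{diagonal} there is exactly one such arrow. So $x$ acts bijectively.

\bigbreak
Call \emph{development} a morphism of braided quivers $\pi:\Cay X\to\Ac$ that is
bijective on stars. It determines elements $\f^g\in\Omega$ by
$\f^g(\pi(g,x))=x$.

\begin{step}
Given $g\in G_X$ and $\f\in\Omega$, there is exactly one development with
$\f^g=\f$. Every development is surjective on vertices.
\end{step}

In $\Cay X$ we have $\la_{(g,x)}(g\bar x,y)=(g,y)$. Hence any development
satisfies $\f^{g\bar x}=\f^g\cdot x$, and so $\f^{gh}=\f^g\cdot h$ for all $g,h$.
This gives uniqueness. Conversely, a family $(\f^g)$ with this property defines
a morphism of quivers which is bijective on stars. It sends the path
$(g,x)(g\bar x,y)$ to $(\f^g)_2^{-1}(x,y)$, so it commutes with $\sigma$.

The image of a development contains all the arrows starting at $\pi(g)$. It also
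contains every arrow $a$ ending at $\pi(g)$: by the proof of Step 1,
$a=\pi(g\bar x^{-1},x)$ with $x=\f^g(\delta(a))$. As $\Ac$ is connected, $\pi$ is
surjective.

\begin{step}
If $\pi,\pi'$ are developments and $\pi(g)=\pi'(g')$, there is exactly one
$\gamma\in E_X$ with $\gamma g=g'$ and $\pi'\gamma=\pi$.
\end{step}

Let $(\f^g)$ and $(\psi^g)$ be the families of $\pi$ and $\pi'$, and let
$\gamma=(h,\theta)$ send $g$ to $g'$. By Step 2, $\pi'\gamma=\pi$ if and only if
both sides agree on the star of $g$. This means that
$\theta=\psi^{g'}(\f^g)^{-1}$, and then $h=g'\theta(g)^{-1}$.

\bigbreak
Now fix a development $\pi$ and let $H=\{\gamma\in E_X:\pi\gamma=\pi\}$. By
Step 3, $H$ acts simply transitively on the fiber of each vertex. Hence $\pi$
induces an isomorphism $H\backslash\Cay X\simeq\Ac$.

Suppose that also $\Ac\simeq H'\backslash\Cay X'$. Then $X'$ is isomorphic to
the rack of $\Ac$, and we may take $X'=X$. The projection $\pi':\Cay X\to\Ac$ is
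a development. Since $H'$ is transitive on its fibers, Step 3 gives
$H'=\{\gamma:\pi'\gamma=\pi'\}$. By Step 3 again, $\pi=\pi'\gamma$ for some
$\gamma$, whence $H=\gamma^{-1}H'\gamma$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item[(a)] Connected non-degenerate symmetries whose stars have $k<\infty$
elements are classified by the conjugacy classes of torsion-free subgroups of
$\Z^k\rtimes\Sb_k$.
\item[(b)] Two finite connected non-degenerate braided quivers have a common
finite connected covering if and only if their racks are isomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
(a). Symmetries correspond to trivial racks, and then $E_X=\Z^k\rtimes\Sb_k$.
The stabilizers of the vertices are finite, so torsion-free subgroups act freely.
Conversely, if $(v,\theta)$ has finite order, the coordinates of $v$ add up to
$0$ along each cycle of $\theta$. So $v=g-\theta(g)$ for some $g\in\Z^k$, and
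$(v,\theta)$ fixes $g$.

(b). Coverings preserve the rack. Conversely, if $X$ is finite then
$H\backslash\Cay X$ has $[E_X:H]/|\Aut X|$ vertices. So two finite quotients come from
subgroups $H,H'$ of finite index, and $H\cap H'$ gives a common finite covering.
\end{proof}

\section{The rack of a degenerate braided quiver}

\subsection{Growth of the orbits}

For a path $w$ of positive length, let $D(w)$ be the set of first arrows of the
paths in $\Oc(w)$. From the definitions, \eqref{hexagon} and Lemma \ref{basic}, we get
\begin{equation}\label{divisors}
D(w)\subseteq D(wz),\qquad \la_w(b)\in D(wb),\qquad D(\la_zw)=\la_z(D(w)),
\end{equation}
for paths $z$ and arrows $b$ such that these expressions make sense.

\begin{lema}\label{growth}
Let $av\in\Ac^n$, where $a$ is an arrow and $n\ge2$. If $a\notin D(\la_av)$, then
$|\Oc(av)|\ge n\,|\Oc(v)|$.
\end{lema}

\begin{proof}
Let $\tau_j=\sigma_j\cdots\sigma_1$ for $0\le j<n$. It suffices to show that the $n$
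subsets $\tau_j(a\,\Oc(v))$ of $\Oc(av)$ are disjoint. Suppose that
$\tau_i(av')=\tau_j(av'')$ with $i<j$ and $v',v''\in\Oc(v)$. Let $t$ be the
initial segment of length $i+1$ of this path. Since $\tau_i\in\Bb_{i+1}$, we
have $a\in D(t)$. On the other hand, the first $j$ arrows of $\tau_j(av'')$ are
those of $\la_a(v'')$. So $t$ is an initial segment of
$\la_a(v'')\in\Oc(\la_av)$. Hence $a\in D(\la_av)$, a contradiction.
\end{proof}

\emph{For the rest of this section, $\Ac$ is strongly connected and $m_n<n!$ for
some $n$.} In particular, every star is non-empty.

\begin{lema}\label{recurrence}
\begin{enumerate}
\item[(a)] $D(w)\subseteq I(w)$ for every path $w$ of positive length.
\item[(b)] Some $I(w)$ is finite.
\end{enumerate}
\end{lema}

\begin{proof}
Take the least $n$ with $m_n<n!$. Then $n\ge2$ and
$(n-1)!\le m_{n-1}\le m_n<\infty$, so $m_n<n\,m_{n-1}$. Fix $v_0\in\Ac^{n-1}$
with $|\Oc(v_0)|=m_{n-1}$.

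Given $w$, choose a path $z$ from $\tgt(w)$ to $\sou(v_0)$ and put
$v=\la_z(v_0)$. Let $a\in D(w)$, say $aw'\in\Oc(w)$. By Lemma \ref{basic} (b), the
orbit of $\la_{w'}(v)$ has $m_{n-1}$ elements. Lemma \ref{growth}, applied to the path
$a\,\la_{w'}(v)$, therefore forces
\[ a\in D(\la_a\la_{w'}v)=D(\la_wv)=\la_w(D(v)). \]
This proves (a), and shows that $|D(w)|\le|D(v)|\le m_{n-1}$.

Now choose $w$ with $|D(w)|$ maximal. By \eqref{divisors},
$\la_w(b)\in D(wb)=D(w)$ for every $b\in\Ac_{\tgt(w)}$. So $I(w)\subseteq D(w)$ is finite.
\end{proof}

\subsection{Minimal paths}

Let $k\ge1$ be the least value of $|I(w)|$, and call $w$ \emph{minimal} if
$|I(w)|=k$. By \eqref{images}, a minimal path $w$ has the following properties:
\begin{itemize}
\item $w$ is stable;
\item every path $zwz'$ is minimal;
\item $\la_z$ is injective on $I(w)$ for every path $z$ ending at $\sou(w)$.
\end{itemize}
By strong connectedness, every path is an initial segment of a minimal path.
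The next lemma takes the place of non-degeneracy.

\begin{lema}\label{levels}
For every $n\ge1$ there is a minimal path $w$ with $|I^n(w)|\le k^n$. For any such
$w$, the map $J$ is injective on $I^n(w)$.
\end{lema}

\begin{proof}
The second assertion follows from \eqref{onto} by counting. By \eqref{images},
the property in the first assertion is preserved when $w$ is prolonged on either
side. Hence its source, or its end, can be prescribed.

We argue by induction, the case $n=1$ being clear. Assume the assertion for $n$.
For a minimal path $w$ and $x\in I(w)$, let $S(w,x)$ be the set of paths in
$I^{n+1}(w)$ with first arrow $x$. Replacing $w$ by $wz$ does not change $I(w)$,
and can only shrink each of the $k$ sets $S(w,x)$. Treating these sets one at a
time, we see that it is enough to find, for given $w$ and $x$, a path $z$ with
$|S(wz,x)|\le k^n$.

Choose an arrow $a$ with $\la_w(a)=x$, and a path $t$ from $\tgt(a)$ with
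$|I^n(t)|\le k^n$. Let $m$ be the length of $t$. Since $\sigma^{m,1}$ is
bijective, there are a path $t'$ and an arrow $b$ with $\sigma^{m,1}(t'b)=at$. That is,
\[ \la_{t'}(b)=a,\qquad t'\fiz b=t. \]
Choose a minimal path $r$ with first arrow $b$. By Lemma \ref{recurrence} (a),
$b\in I(r)$. We take $z=t'r$.

An element of $S(wz,x)$ has the form $u=\la_{wt'}(b'v)$, where $b'$ is an arrow and
$b'v\in I^{n+1}(r)$. Then $b'\in I(r)$ and $\la_{wt'}(b')=x=\la_{wt'}(b)$. As
$\la_{wt'}$ is injective on $I(r)$, we get $b'=b$. By \eqref{hexagon},
\[ u=\la_w\big(a\,\la_t(v)\big). \]
There are at most $k^n$ possibilities for $\la_t(v)$, and hence for $u$.
\end{proof}

\subsection{Existence and uniqueness of frames}

A frame $\f$ at $P$ is \emph{recurrent} if every path $z$ from $P$ can be
prolonged to a closed path $zz'$ with $\f\la_{zz'}=\f$.

\begin{proposition}\label{existence}
There exist a rack $X$ with $k$ elements and a recurrent $X$-frame.
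\end{proposition}

\begin{proof}
Let $w$ be given by Lemma \ref{levels} for $n=2$. By Lemma \ref{derived},
$X=I(w)$ is a rack and $\f=\la_w:\Ac_{\tgt(w)}\to X$ satisfies (F1) and (F2).

Fix $n$, and choose $w'$ ending at $\sou(w)$ such that $J$ is injective on
$I^n(w')$. The map $\la_{w'w}$ is injective on each orbit, and its image lies in
$I^n(w')$. Therefore $J\la_{w'w}=\la_{w'}^{\times n}\f_n$ is injective on each
orbit, and so is $\f_n$. This is (F3).

Finally, let $z$ start at $\tgt(w)$. Choose $z''$ from $\tgt(z)$ to $\sou(w)$,
and consider the closed path $t=zz''w$. The map $\la_{wzz''}$ sends $X=I(w)$
injectively into itself, so it restricts to a permutation $\theta$ of $X$. We have
$\f\la_t=\theta\f$. Hence $\f\la_{t^j}=\theta^j\f=\f$, where $j$ is the order of
$\theta$.
\end{proof}

\begin{proposition}\label{uniqueness}
Let $\f$ be an $X$-frame and $\f'$ an $X'$-frame, both at $P$, and let $w$ be a
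minimal path from $P$. Then $\f'\la_w=\theta\f\la_w$ for some isomorphism of racks
$\theta:X\to X'$.
\end{proposition}

\begin{proof}
We claim that $\f$ maps $I(w)$ bijectively onto $X$. It is onto by (F1). Let
$a,a'\in I(w)$ with $\f(a)=\f(a')=x$. By \eqref{onto} there is an arrow $b$ with
$J(ab)=(a,a')$. By (F1) there is an arrow $e$ with $\f\la_{ab}(e)=x\tri x$. Then
$\f_3(abe)=(x,x,x\tri x)$. By \eqref{straight}, (F2) and (F3), we get
$\sigma_1(abe)=\sigma_2(abe)$. The first arrows of these two paths are $a'$ and $a$,
which proves the claim.

The same holds for $\f'$, so there is a bijection $\theta$ with
$\f'\la_w=\theta\f\la_w$. The maps $(\f\la_w)_2$ and
$(\f'\la_w)_2=(\theta\times\theta)(\f\la_w)_2$ are equivariant and surjective.
Hence $\theta$ is a morphism of racks.
\end{proof}

\section{Classification without non-degeneracy}

\subsection{Higher-rank graphs over a rack}

Composition in a category is written from left to right, with a dot.

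\begin{definition}
Let $X$ be a rack. An \emph{$X$-graph} is a non-empty small category $\Lambda$
with a functor $d:\Lambda\to M_X$, the \emph{degree}, such that
\begin{enumerate}
\item[(G1)] if $d(f)=\mu\nu$, there is a unique factorization $f=g\cdot h$ with
$d(g)=\mu$ and $d(h)=\nu$;
\item[(G2)] for every $x\in X$, every object is the source of a morphism of degree $x$.
\end{enumerate}
Its \emph{skeleton} is the quiver $\Lambda^1=d^{-1}(X)$. If $(a,b)$ is a path in
$\Lambda^1$ with degrees $(x,y)$, we let $\sigma(a,b)$ be the factorization of
$a\cdot b$ with degrees $(y,x\tri y)$.
\end{definition}

Condition (G1) says that $d$ is a discrete Conduch\'e fibration; these were
proposed as generalized higher-rank graphs in \cite{by}. If $X$ is trivial with
$k$ elements, then $M_X=\mathbb N^k$ and (G1) is the definition of a $k$-graph
\cite{kp}, except that we do not require countability.

\begin{lema}\label{skeleton}
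Taking skeletons identifies $X$-graphs with braided quivers $\Bc$ provided with a
morphism of braided quivers $d:\Bc\to X$ that is surjective on each star and
injective on each braid orbit of paths.
\end{lema}

\begin{proof}
Let $\Lambda$ be an $X$-graph. By (G1), the morphisms of trivial degree are the
identities. By (G1) and induction, if $d(f)\in X^n/\Bb_n$ then $d$ maps the paths of
$\Lambda^1$ with composite $f$ bijectively onto the orbit $d(f)\subseteq X^n$.
This bijection intertwines $\sigma_i$ with $c_i$. So $\Lambda^1$ is a braided quiver as in
the statement, and its orbits are the morphisms of $\Lambda$.

Conversely, given $\Bc$, let $\Lambda=\coprod_n\Bc^n/\Bb_n$, with concatenation.
Each orbit $f$ is mapped bijectively onto the orbit $d(f)$. Suppose that
$d(f)=\mu\nu$, and fix words $\xi\in\mu$ and $\eta\in\nu$. The unique path $uv\in f$
over $\xi\eta$ gives a factorization $f=\Oc(u)\cdot\Oc(v)$. In any factorization
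with these degrees, the factors contain paths $u'$ over $\xi$ and $v'$ over $\eta$.
Then $u'v'=uv$, so the factorization is the same.
\end{proof}

\subsection{Structural triples}

\begin{definition}
A \emph{structural triple} $(X,\Lambda,\R)$ consists of a finite rack $X$, an
$X$-graph $\Lambda$ with strongly connected skeleton, and an equivalence relation
$\R$ on the objects of $\Lambda$, acting on $\Lambda^1$ as a groupoid. That is,
bijections $\rho_{pq}:\Lambda^1_q\to\Lambda^1_p$ are given for $(p,q)\in\R$, with
$\rho_{pq}\rho_{qr}=\rho_{pr}$. We require:
\begin{enumerate}
\item[(S1)] the ends of $a$ and $a'=\rho_{pq}(a)$ are related by $\R$;
\item[(S2)] the map $(a,b)\mapsto\big(a',\rho_{\tgt(a')\tgt(a)}(b)\big)$, on the paths
of length $2$ from $q$, commutes with $\sigma$;
\item[(S3)] if $\rho_{pq}$ preserves degrees, then $p=q$.
\end{enumerate}
An isomorphism of triples is an isomorphism of racks together with an isomorphism
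of categories, compatible with $d$, $\R$ and $\rho$.
\end{definition}

For $k$-graphs, (S2) just says that commuting squares go to commuting squares.
Condition (S3) is the analogue of the faithfulness of a structural pair.

By (S1), the classes of objects and the orbits of arrows form a quiver
$\Lambda^1/\R$, and the projection is bijective on stars. By (S2), $\sigma$
descends to it. So $\Lambda^1/\R$ is a braided quiver and the projection is a fibration.

\begin{theorem}\label{main}
The assignment $(X,\Lambda,\R)\mapsto\Lambda^1/\R$ is a bijection between the
isomorphism classes of
\begin{enumerate}
\item[(a)] structural triples;
\item[(b)] strongly connected braided quivers with $m_n<n!$ for some $n$.
\end{enumerate}
Every strongly connected braided quiver whose stars have bounded size belongs
to {\rm (b)}. The finite strongly connected braided quivers correspond exactly to
the triples with finite skeleton.
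\end{theorem}

\begin{proof}
Given a triple, $\Lambda^1/\R$ is strongly connected. Its orbits are isomorphic
to orbits in $X^n$, so $m_n\le|X|^n<n!$ for large $n$.

\bigbreak
Let $\Ac$ be as in (b), and let $\f$ be a recurrent frame with values in a finite
rack $X$; one exists by Proposition \ref{existence}. We build a triple $T(\f)$. Let
$\Bc$ be the quiver whose vertices are the frames $\f\la_z$, where $z$ runs over the
paths from the vertex of $\f$. For each such frame $\psi$, say at $P$, and each
$a\in\Ac_P$, there is an arrow
\[ (\psi,a):\psi\longrightarrow\psi\la_a,\qquad d(\psi,a)=\psi(a). \]
A path $u\in\Ac^n_P$ has a unique lift starting at $\psi$. This lift ends at
$\psi\la_u$, and its word of degrees is $\psi_n(u)$. Since $\la_u$ depends only on
$\Oc(u)$, the map $\sigma$ lifts to $\Bc$, and $\Bc\to\Ac$ is a fibration. By
(F1)--(F3) and Lemma \ref{skeleton}, $\Bc$ is the skeleton of an $X$-graph. It is
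strongly connected because $\f$ is recurrent. Let $\R$ relate the frames at the
same vertex of $\Ac$, and put $\rho_{\psi'\psi}(\psi,a)=(\psi',a)$. Conditions
(S1)--(S3) are immediate, and $\Bc/\R=\Ac$. So the assignment is surjective.

\bigbreak
Now let $(X,\Lambda,\R)$ be any triple with quotient $\Ac$, and let
$\pi:\Lambda^1\to\Ac$ be the projection. For an object $p$, define
$\f^p:\Ac_{\pi(p)}\to X$ by $\f^p(\pi(b))=d(b)$, $b\in\Lambda^1_p$. In
$\Lambda^1$ we have $d(b\fde b')=d(b')$. Therefore
\begin{equation}\label{transport}
\f^q=\f^p\la_{\pi(u)}\quad\text{for every path $u$ in $\Lambda^1$ from $p$ to $q$.}
\end{equation}
It follows that the word of degrees of such a path $u$ of length $n$ is $(\f^p)_n(\pi(u))$.
By Lemma \ref{skeleton}, $\f^p$ is a frame. It is recurrent by \eqref{transport} and
strong connectedness. The map $q\mapsto\f^q$ is injective by (S3). By
\eqref{transport} and strong connectedness, its image is the set of all
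$\f^p\la_z$. Hence $q\mapsto\f^q$, $b\mapsto(\f^{\sou(b)},\pi(b))$ is an isomorphism
\[ (X,\Lambda,\R)\simeq T(\f^p),\qquad\text{for every object } p. \]

Let $(X',\Lambda',\R')$ be a second triple with quotient $\Ac$, with frames
$\psi^{p'}$. Choose objects $p,p'$ over the same vertex $P$, and a minimal path
$w$ from $P$. Let $q,q'$ be the ends of the lifts of $w$ at $p,p'$. By
\eqref{transport} and Proposition \ref{uniqueness}, $\psi^{q'}=\theta\f^q$ for an
isomorphism of racks $\theta$. Composition with $\theta$ is an isomorphism
$T(\f^q)\simeq T(\psi^{q'})$. So the assignment is injective.

\bigbreak
If all the stars have at most $N$ elements, then $m_n\le N^n<n!$ for large $n$. If
$\Ac$ is finite, there are finitely many maps from its stars to $X$, so the
skeleton of $T(\f)$ is finite. The converse is clear.
\end{proof}

\begin{cor}\label{consequences}
Let $\Ac$ correspond to $(X,\Lambda,\R)$, and let $k=|X|$.
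\begin{enumerate}
\item[(a)] For all $P$ and $n$, the same transitive $\Bb_n$-sets occur in
$\Ac^n_P$ and in $X^n$. Moreover,
\[ k^n/(n+1)^{k-1}\le m_n\le k^n. \]
\item[(b)] $\Ac$ is a symmetry if and only if $X$ is trivial, in which case $\Lambda$ is a
$k$-graph.
\item[(c)] If $\Ac$ is finite, then $|\Ac|\ge k|\Pc|$, with equality if and only
if $\Ac$ is non-degenerate.
\end{enumerate}
\end{cor}

\begin{proof}
(a). There is an $X$-frame $\f$ at $P$, and $\f_n$ is surjective, equivariant and
injective on orbits. Order $X$ totally. The lexicographically least word in an
orbit of $X^n$ is non-decreasing, since $c(x,y)$ begins with $y$. So there are at
most $(n+1)^{k-1}$ orbits, and the inequalities follow. Part (b) follows from the case $n=2$.

(c). By Proposition \ref{existence}, $k$ is the least value of $|I(w)|$. So every
star has at least $k$ elements. If all have exactly $k$, then every $\la_a$ is
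bijective on arrows. The opposite quiver has the same $m_n$, hence the same $k$ by (a), so
the maps $\underline{\;\;}\fiz b$ are bijective too. Conversely, if $\Ac$ is
non-degenerate, then $\Ac_P=I(w)$ for a minimal path $w$ from $P$.
\end{proof}

\begin{obs}\label{compare}
In a finite connected non-degenerate braided quiver, as many arrows enter each
vertex as leave it, by Lemma \ref{diagonal}. Such a quiver is therefore strongly
connected. Thus Theorem \ref{main} covers, component by component, all the finite
solutions in \cite[Th. 3.10]{A}. Write such a component as $H\backslash\Cay X$, and let
$K=H\cap G_X$. Its triple has skeleton $K\backslash\Cay X$, with $d(g,x)=x$, and
$\R$ is the orbit relation of the group $H/K\hookrightarrow\Aut X$. Indeed, these data form a
structural triple with the right quotient.
\end{obs}

\begin{obs}
Since $\sigma$ preserves source and end, it restricts to each strongly connected
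component. So Theorem \ref{main} describes all the components that contain an arrow,
in any braided quiver with bounded stars. This applies to the quiver attached in
\cite{ms} to a bijective dynamical Yang-Baxter map on a finite set, whatever the
set of dynamical parameters.
\end{obs}

\begin{exa}
Let $L$ be any set with at least three elements. For $i,j\in L$, let
$e_{ij}\in\Z/2$ be $1$ if $i=j$ and $0$ otherwise. On the one-vertex quiver
$\Ac=\Z/2\times L$, put
\[ \sigma\big((s,i),(t,j)\big)=\big((t+e_{ij},i),(s+e_{ij},j)\big). \]
On words $(s_1,i_1)\cdots(s_n,i_n)$, the substitution
$s_l\mapsto s_l+e_{i_1i_2}+\dots+e_{i_{l-1}i_l}$ turns $\sigma_l$ into the
transposition of $s_l$ and $s_{l+1}$. Hence $\Ac$ is a symmetry, and the maps
$\f^{\epsilon,i}(t,j)=\epsilon+t+e_{ij}$, for $\epsilon\in\Z/2$ and $i\in L$, are
distinct frames with values in the trivial rack $\Z/2$. We have
$\f^{\epsilon,i}\la_{(t,j)}=\f^{\epsilon+e_{ij},j}$. So $\Lambda$ is a $2$-graph
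whose $2|L|$ objects form a single class of $\R$, although $|\Aut X|=2$. This is why
the group $H/K$ of Remark \ref{compare} has to give way to an equivalence relation.
\end{exa}

\section{Optimality}

\subsection{Strong connectedness}

Let $S$ be any $\Bb_3$-set. Let $\Sc$ be the quiver with vertices $0,1,2,3$ and
arrows $a:0\to1$, $b_s:1\to2$ for $s\in S$, and $e:2\to3$. The formulas
\[ \sigma(ab_s)=ab_{\sigma_1s},\qquad \sigma(b_se)=b_{\sigma_2s}e \]
make $\Sc$ a braided quiver with $\Sc^3\simeq S$.

From now on, let $S$ have two elements, interchanged by both $\sigma_1$ and
$\sigma_2$. Then $\Sc$ is a symmetry. \emph{The $\Bb_3$-set $S$ is not an orbit
in $X^3$ for any rack $X$, finite or not.} Otherwise, by \eqref{straight}, both of
its elements would have the form $(x,x,x\tri x)$. As $\sigma_2$ preserves the first
coordinate, they would be equal. So a braided quiver in which $S$ occurs is not the
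image of the skeleton of any $X$-graph under a fibration.

Define the \emph{product} of a family of braided quivers as follows. A vertex is
a family of vertices, and an arrow moves one coordinate along an arrow of the
corresponding factor. On two consecutive arrows that move the same coordinate, $\sigma$ is that
of the factor. Otherwise it performs the two moves in the opposite order. This is a
braided quiver. Indeed, on a path of length $3$ that does not lie in a single factor, both
sides of the braid equation reverse the sequence of coordinates moved, and apply
$\sigma$ once to the two arrows in the same factor, if there are such.

\begin{exa}
The product of $\Sc$ with a single loop is a finite connected symmetry with a loop at
every vertex, in which $S$ occurs. Hence strong connectedness cannot be weakened to
connectedness in Theorem \ref{main}, even for finite quivers without sinks or sources.
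\end{exa}

\subsection{The factorial threshold}

\begin{proposition}
There is a strongly connected symmetry with $m_n=n!$ for all $n$ which is not the
image under a fibration of the skeleton of an $X$-graph, for any rack $X$.
\end{proposition}

\begin{proof}
Take the product of copies of $\Sc$ indexed by $\Z$. Keep the vertices
$(p_i)_{i\in\Z}$ with $p_i=3$ for $i\ll0$ and $p_i=0$ for $i\gg0$, and the arrows between
them. The shift generates a free action of $\Z$ on this symmetry; let $\Ac$ be the
quotient. Every vertex can be reached from a sequence $\dots3300\dots$ and leads
to another one, and all such sequences become one vertex of $\Ac$. So $\Ac$ is strongly
connected. It is a symmetry, whence $m_n\le n!$, and a path that moves $n$ distinct
coordinates has an orbit with $n!$ elements. Finally, $S$ occurs in $\Ac^3$.
\end{proof}

Our last example shows that ``bounded'' cannot be replaced by ``finite'' in the
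statement about stars in Theorem \ref{main}. It is modelled on the encoding of
permutations by Fran\c con and Viennot \cite{fv}.

\begin{exa}
Let the vertices of $\Ac$ be the positive integers. The arrows from $r$ are the triples
$(i,\alpha,\beta)$ with $1\le i\le r$ and $\alpha,\beta\in\{0,1\}$ whose end,
$r-1+\alpha+\beta$, is positive. This quiver is strongly connected, and its stars are
finite.

Encode a path of length $n$ from $r$ as follows. Start with the $r$-tuple of
one-letter words $(\circ,\dots,\circ)$. If the $j$-th arrow is $(i,\alpha,\beta)$,
replace the $i$-th letter $\circ$ by $\circ^\alpha\,j\,\circ^\beta$. This identifies
$\Ac^n_r$ with the set of $r$-tuples of non-empty words in $\circ,1,\dots,n$ in which each
number occurs exactly once, $\circ$ occurs, and no word contains $\circ\circ$.
The last step is undone by replacing $n$, together with the letters $\circ$ adjacent to it,
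by a single $\circ$. The end of the path is the number of letters $\circ$.

The group $\Sb_n$ acts freely by renaming the numbers. The code of $uv$ is obtained
by substituting the words of $v$, with shifted numbers, for the letters $\circ$ of $u$.
So, if $\sigma$ denotes the action of $(1\,2)$ on $\Ac^2$, the transposition $(j\;j+1)$ acts on
$\Ac^n$ as $\sigma_j$. Thus $\Ac$ is a symmetry with $m_n=n!$ for all $n$, and it does
not come from a structural triple.
\end{exa}

\begin{thebibliography}{9999}

\bibitem[A]{A} {\sc N. Andruskiewitsch},
\emph{On the quiver-theoretical quantum Yang-Baxter equation}, with an appendix by
M. Takeuchi, Selecta Math. (N.S.) \textbf{11} (2005), 203--246;
\texttt{math/0402269}.

\bibitem[B]{ba} {\sc D. Bachiller},
\emph{Solutions of the Yang-Baxter equation associated to skew left braces, with
applications to racks}, J. Knot Theory Ramifications \textbf{27} (2018), 1850055.

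\bibitem[BY]{by} {\sc J. H. Brown} and {\sc D. N. Yetter},
\emph{Discrete Conduch\'e fibrations and $C^*$-algebras}, \texttt{arXiv:1410.6740}.

\bibitem[ESS]{ess} {\sc P. Etingof, T. Schedler} and {\sc A. Soloviev},
\emph{Set-theoretical solutions to the quantum Yang-Baxter equation},
Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem[FRS]{frs} {\sc R. Fenn, C. Rourke} and {\sc B. Sanderson},
\emph{Trunks and classifying spaces}, Appl. Categ. Structures \textbf{3} (1995),
321--356.

\bibitem[F1]{f1} {\sc D. Ferri},
\emph{On dynamical skew braces and skew bracoids}, \texttt{arXiv:2410.10717}.

\bibitem[F2]{f2} {\sc D. Ferri},
\emph{On quiver skew braces, their ideals and products}, \texttt{arXiv:2605.11903}.

\bibitem[FS]{fs} {\sc D. Ferri} and {\sc Y. Shibukawa},
\emph{Structure groupoids of quiver-theoretic Yang-Baxter maps},
\texttt{arXiv:2503.10327}.

\bibitem[FV]{fv} {\sc J. Fran\c con} and {\sc G. Viennot},
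\emph{Permutations selon leurs pics, creux, doubles mont\'ees et double descentes,
nombres d'Euler et nombres de Genocchi}, Discrete Math. \textbf{28} (1979), 21--35.

\bibitem[GV]{gv} {\sc T. Gateva-Ivanova} and {\sc M. Van den Bergh},
\emph{Semigroups of $I$-type}, J. Algebra \textbf{206} (1998), 97--112.

\bibitem[KP]{kp} {\sc A. Kumjian} and {\sc D. Pask},
\emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem[LV]{lv} {\sc V. Lebed} and {\sc L. Vendramin},
\emph{Homology of left non-degenerate set-theoretic solutions to the Yang-Baxter
equation}, Adv. Math. \textbf{304} (2017), 1219--1261.

\bibitem[LPW]{lpw} {\sc G. Lechner, U. Pennig} and {\sc S. Wood},
\emph{Yang-Baxter representations of the infinite symmetric group},
Adv. Math. \textbf{355} (2019), 106769.

\bibitem[LYZ]{lyz} {\sc J.-H. Lu, M. Yan} and {\sc Y.-C. Zhu},
\emph{On the set-theoretical Yang-Baxter equation}, Duke Math. J. \textbf{104}
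(2000), 1--18.

\bibitem[MM]{mm} {\sc C. Maldonado} and {\sc J. M. Mombelli},
\emph{On braided groupoids}, \texttt{math/0504108}.

\bibitem[MS]{ms} {\sc D. K. Matsumoto} and {\sc K. Shimizu},
\emph{Quiver-theoretical approach to dynamical Yang-Baxter maps},
\texttt{arXiv:1703.10412}.

\bibitem[STZ]{stz} {\sc Y. Sheng, R. Tang} and {\sc C. Zhu},
\emph{Post-groupoids and quiver-theoretical solutions of the Yang-Baxter equation},
preprint (2024).

\bibitem[S]{s} {\sc A. Soloviev},
\emph{Non-unitary set-theoretical solutions to the quantum Yang-Baxter equation},
Math. Res. Lett. \textbf{7} (2000), 577--596.

\bibitem[Y]{y} {\sc D. Yang},
\emph{The interplay between $k$-graphs and the Yang-Baxter equation},
\texttt{arXiv:1506.03117}.

\end{thebibliography}

\end{document}
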